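\documentclass{amsart}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Simon's integral curvature estimates]{A short proof of Simon's integral
curvature estimates for the Ricci flow in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M.~Simon's integral curvature
estimates for the Ricci flow on closed four-manifolds, with the original
constants. The main estimate comes from dropping three squares in an exact
identity, which is proved by one integration by parts and the Gauss--Bonnet
formula. The same identity covers flows with bounded scalar curvature. For
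flows with positive scalar curvature it removes the exponential factor from the
estimates.
\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)$, $0\le t<T$, solve Hamilton's Ricci flow equation
$\partial_t g=-2\Rc$ \cite{Ha} on a closed four-manifold $M$, orientable or
not. A parabolic rescaling arranges that the initial scalar curvature is larger
than $-1$. Our purpose is to simplify the proof of the following theorem.
Integrals over $M$ are taken with respect to the volume measure at the time in
question.

\begin{theo}[Simon {\cite[Theorem 1.1]{Si1}}]\label{main}
Let $(M^4,g(t))_{t\in[0,T)}$ be a smooth Ricci flow on a closed manifold with
Euler characteristic $\chi$, and suppose that $\inf_M\Sc(\cdot,0)>-1$. For
$0\le S<T$ put
\begin{align*}
c_0(M,g(0),S)&:=4\pi^2\chi\,(e^{64S}-1)
   +e^{64S}\int_M\frac{|\Rc|^2}{\Sc+2}(\cdot,0),\\
K(S)&:=c_0(M,g(0),S)+2^{10}e^{64S}\int_0^S\!\!\int_M\Sc^2\,dt .
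\end{align*}
Then
\begin{gather}
\int_M\frac{|\Rc|^2}{\Sc+2}(\cdot,S)
  +\int_0^S\!\!\int_M\frac{|\Rc|^4}{(\Sc+2)^2}\,dt\le K(S),\label{e1}\\
\int_M|\Rc|(\cdot,S)\le\vol(M,g(S))+2K(S),\label{e2}\\
\int_0^S\!\!\int_M|\Rc|^2\,dt\le\int_0^S\vol(M,g(t))\,dt+2^3K(S),\label{e3}\\
\int_0^S\!\!\int_M|\Rm|^2\,dt
  \le4\int_0^S\vol(M,g(t))\,dt+2^5\bigl(K(S)+\pi^2\chi S\bigr).\label{e4}
\end{gather}
\end{theo}

The proof in \cite{Si1} has two main stages. It imports the pointwise parabolic
equation of the quotient $f=|\Rc|^2/(\Sc+2)$ from Cao's pinching computation
\cite{Cao}. It then bounds the reaction terms one at a time, by three
applications of Young's inequality. We replace both stages by a single
identity, Theorem~\ref{identity}, derived directly from Hamilton's equations.
Its proof takes no spatial derivative of $f$ and estimates no term. Integrating
it in time gives \eqref{e1}. The other three estimates follow from \eqref{e1}
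and one pointwise inequality, together with Gauss--Bonnet for \eqref{e4}.

The function $f$, the idea of combining it with the Gauss--Bonnet formula, and
the exponential integrating factor are Simon's. The simplification lies in how
$\ddt\int_M f$ is found and bounded. Any proof of \eqref{e1} must in effect
bound this derivative: see Remark~\ref{equiv}.

The cases of positive and of bounded scalar curvature, for which the estimate
is run twice more in \cite{Si1}, need no further work on the evolution
equations: see Corollaries~\ref{positive} and~\ref{bounded}.

\section{Background, previous results and notation}

Quotients of $|\Rc|^2$ by powers of the scalar curvature go back to Hamilton
\cite[Section 10]{Ha} in dimension three. Knopf \cite{Kn} and Cao \cite{Cao}
used such quotients in higher dimensions to obtain pointwise pinching
estimates. Simon used them to obtain integral estimates, which he applied in
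\cite{Si2} to continue four-dimensional flows with bounded scalar curvature as
orbifold flows. For these flows Bamler and Zhang \cite{BZ} independently bounded
$\int_M|\Rm|^2$ by heat kernel methods.

Simon's argument was adapted to the Ricci-harmonic flow by Li \cite{Li}, and
was localised and given time weights by Liu and Simon \cite{LS}. A condensed
account for bounded scalar curvature, with unspecified constants, appears in the
preprint \cite{OA} on smooth extension. All three start from the pointwise
evolution of the quotient.

The integration by parts \eqref{picone} below is a tensor version of Picone's
classical identity \cite{Pi}. Its sign reflects the convexity of
$(x,u)\mapsto|x|^2/u$ on $\{u>0\}$.

\medskip
\noindent{\bf Notation}: We write $\Rm=(\Sc_{ijkl})$, $\Rc=(\Sc_{ij})$ and $\Sc$
for the Riemann, Ricci and scalar curvatures. Components refer to an orthonormal
frame, repeated indices are summed, and $\Sc_{ij}=\Sc_{ikjk}$. Norms are full
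tensor norms, so that $|\Rm|^2=\Sc_{ijkl}\Sc_{ijkl}$ and, in dimension four,
$|\Sc|\le2|\Rc|$.

\medskip
We use two standard results. The first is the set of evolution equations
\cite[Sections 3 and 7]{Ha}
\begin{equation}\label{ham}
\begin{gathered}
\partial_t|\Rc|^2=2\langle\Rc,\Delta\Rc\rangle+4\Sc_{ikjl}\Sc_{ij}\Sc_{kl},\\
\partial_t\Sc=\Delta\Sc+2|\Rc|^2,\qquad \partial_t\,d\mu=-\Sc\,d\mu .
\end{gathered}
\end{equation}
The first line is Hamilton's equation
$\partial_t\Sc_{ij}=\Delta\Sc_{ij}+2\Sc_{ikjl}\Sc_{kl}-2\Sc_{ik}\Sc_{kj}$ paired
with $2\Rc$; the last term cancels against the variation of the metric in the
norm. By the maximum principle, $\min_M\Sc(\cdot,t)$ is nondecreasing.

The second is the Gauss--Bonnet formula for a closed four-manifold (see
Appendix~\ref{app}):
\begin{equation}\label{gb}
\int_M\bigl(|\Rm|^2-4|\Rc|^2+\Sc^2\bigr)=32\pi^2\chi .
\end{equation}

\section{Integral inequalities in four dimensions}

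Fix a constant $c$ with $\Sc(\cdot,0)+c>0$. Then $u:=\Sc+c$ is positive at all
times, and we may define
\[
A:=\frac{\Rc}{u},\qquad f:=\frac{|\Rc|^2}{u}=u|A|^2,\qquad
P_{ikjl}:=uA_{ij}A_{kl}.
\]
Note that $|P|=f$ and $\Sc f=|\Rc|^2-cf$.

\begin{theo}\label{identity}
Along a smooth Ricci flow on a closed four-manifold,
\begin{equation}\label{id}
\ddt\int_M f+\int_M f^2+D
 =2^8\pi^2\chi+32c\int_M f+\frac{945}{2}\int_M\Sc^2,
\end{equation}
where
\[
D:=\int_M\Bigl(2u|\nabla A|^2+\tfrac12|4\Rm-P|^2+\tfrac12(f-31\Sc)^2\Bigr)\ge0 .
\]
\end{theo}

\begin{proof}
By \eqref{ham},
\[
\partial_tf=\frac{\partial_t|\Rc|^2}{u}-|A|^2\partial_t\Sc
 =2\langle A,\Delta(uA)\rangle-|A|^2\Delta u+4\langle\Rm,P\rangle-2f^2 .
\]
Integrate the first two terms on the right by parts. The terms containing
$\nabla u$ cancel:
\begin{equation}\label{picone}
\int_M\Bigl(-2\langle\nabla A,\,u\nabla A+\nabla u\otimes A\rangle
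 +2\langle\nabla A,\nabla u\otimes A\rangle\Bigr)=-2\int_Mu|\nabla A|^2 .
\end{equation}
Including the variation of the measure, we have
\begin{equation}\label{var}
\ddt\int_Mf=\int_M\bigl(-2u|\nabla A|^2+4\langle\Rm,P\rangle-2f^2-\Sc f\bigr).
\end{equation}
Add $\int_Mf^2+D$ and expand the squares. The terms in $|\nabla A|^2$,
$\langle\Rm,P\rangle$ and $f^2$ all cancel, and the remaining integrand is
\[
8|\Rm|^2-32\Sc f+\tfrac{961}{2}\Sc^2
 =8\bigl(|\Rm|^2-4|\Rc|^2+\Sc^2\bigr)+32cf+\tfrac{945}{2}\Sc^2 .
\]
Now apply \eqref{gb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c=2$ and $y(t):=4\pi^2\chi+\int_Mf$. Dropping $D$ from \eqref{id} gives
\begin{equation}\label{ode}
y'-64y+\int_Mf^2\le2^{10}\int_M\Sc^2 .
\end{equation}
Multiply by $e^{64(S-t)}$, which lies between $1$ and $e^{64S}$, and integrate
over $[0,S]$. Whatever the sign of $y$, the result is
\[
y(S)+\int_0^S\!\!\int_Mf^2\,dt
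 \le e^{64S}y(0)+2^{10}e^{64S}\int_0^S\!\!\int_M\Sc^2\,dt .
\]
Subtracting $4\pi^2\chi$ gives \eqref{e1}. In particular, each of the two
nonnegative terms on the left of \eqref{e1} is at most $K(S)$.

Next, $|\Rc|^2=\Sc f+2f\le2|\Rc|f+2f\le\frac12|\Rc|^2+2f^2+2f$, so that
\[
|\Rc|^2\le4f^2+4f\le\min\bigl\{(2f+1)^2,\ 8f^2+1\bigr\}.
\]
Integrating $|\Rc|\le2f+1$ over $M$ at time $S$ gives \eqref{e2}. Integrating
$|\Rc|^2\le8f^2+1$ over $M\times[0,S]$ gives \eqref{e3}. Finally, \eqref{gb}
implies
\begin{equation}\label{gb2}
\int_M|\Rm|^2\le32\pi^2\chi+4\int_M|\Rc|^2,
\end{equation}
which turns \eqref{e3} into \eqref{e4}.
\end{proof}

This completes the proof of Simon's theorem. The rest of the section consists of
comments and consequences.

\begin{remark}\label{better}
The proof used only $\inf_M\Sc(\cdot,0)>-2$, and it allows $2^{10}$ to be
replaced by $945/2<2^9$ in the definition of $K(S)$.
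\end{remark}

\begin{remark}\label{equiv}
The two sides of \eqref{e1} agree at $S=0$. Differentiating there gives
\eqref{ode} at the initial metric, which may be any metric with $\Sc>-1$. Thus
\eqref{e1} is equivalent to \eqref{ode}.

The squares in $D$ are chosen to match this inequality. The term $2^8\pi^2\chi$
calls for $8|\Rm|^2$, and Gauss--Bonnet then calls for $-32\Sc f$. The measure
supplies $-\Sc f$, and the last square supplies the rest. Formula \eqref{var}
itself agrees with \cite[Lemma 3.1]{Si1}, whose tensor $Z$ equals $u^2\nabla A$.
\end{remark}

When the scalar curvature is positive we may take $c=0$. No integrating factor is
then needed, and the factors $e^{64S}$ of \cite[Theorem 3.4]{Si1} do not appear.

\begin{coro}\label{positive}
Let $(M^4,g(t))_{t\in[0,T)}$ be a closed Ricci flow with $\Sc(\cdot,0)>0$. For
$0\le S<T$ put
\[
K_0(S):=\int_M\frac{|\Rc|^2}{\Sc}(\cdot,0)+2^8\pi^2\chi S
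   +2^9\int_0^S\!\!\int_M\Sc^2\,dt .
\]
Then
\begin{gather*}
\int_M|\Rc|(\cdot,S)\le2K_0(S),\qquad
\int_0^S\!\!\int_M|\Rc|^2\,dt\le4K_0(S),\\
\int_0^S\!\!\int_M|\Rm|^2\,dt\le32\pi^2\chi S+16K_0(S).
\end{gather*}
\end{coro}

\begin{proof}
Integrating \eqref{id} with $c=0$ gives
$\int_Mf(\cdot,S)+\int_0^S\!\int_Mf^2\,dt\le K_0(S)$. Now use $|\Rc|\le2f$, which
follows from $0<\Sc\le2|\Rc|$, and \eqref{gb2}.
\end{proof}

For bounded scalar curvature, \eqref{e1} directly gives the uniform $L^2$ and
space-time $L^4$ bounds of \cite[Theorem 3.6]{Si1}, with different constants.

\begin{coro}\label{bounded}
Let $(M^4,g(t))_{t\in[0,T)}$ be a closed Ricci flow with $T<\infty$ and
$|\Sc|\le1$, and put
\[
\Lambda:=e^{64T}\Bigl(4\pi^2|\chi|+\int_M|\Rc|^2(\cdot,0)
   +2^{10}e^T\vol(M,g(0))\Bigr).
\]
Then
\[
\sup_{t\in[0,T)}\int_M|\Rm|^2\le32\pi^2\chi+12\Lambda,\qquad
\int_0^T\!\!\int_M|\Rc|^4\,dt\le9\Lambda .
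\]
\end{coro}

\begin{proof}
By Remark~\ref{better}, \eqref{e1} applies. With $c=2$ we have
$f\le|\Rc|^2\le3f$, and \eqref{ham} gives $\vol(M,g(t))\le e^t\vol(M,g(0))$.
Hence $K(S)\le\Lambda$ for all $S<T$, and the claims follow from \eqref{e1} and
\eqref{gb2}.
\end{proof}

\appendix
\section{Notes on the Euler characteristic}\label{app}

For oriented $M$, formula \eqref{gb} is the four-dimensional case of the
Chern--Gauss--Bonnet theorem \cite{Ch}; see also \cite[6.31]{Be}, where the
curvature is normed as an operator on two-forms. If $M$ is not orientable, pass
to the orientation cover, which doubles both sides of \eqref{gb}.

To check the normalisation, take the unit sphere $S^4$. There $|\Rm|^2=24$,
$|\Rc|^2=36$, $\Sc=12$ and the volume is $8\pi^2/3$, so both sides equal
$64\pi^2$.

\end{document}
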